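\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{maintheorem}{Main Theorem}
\newcommand{\efx}{\mathsf{EFX}}
\newcommand{\eftx}{\mathsf{EF2X}}
\newcommand{\etal}{\textit{et al.}}

\title{Almost Envy-free Allocation by Short Arguments:\\ The Two Valuations Revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaviani, Seddighin, and Shahrezaei proved that a complete $\efx$ allocation exists when the valuations are restricted additive and each good is relevant to at most two agents. We prove this theorem by a one-page induction. In each step, one agent chooses between two bundles and leaves for good. The proof has a single invariant and uses no envy graph, potential function, or reallocation. It does not use additivity either: the valuations may be arbitrary monotone functions, provided that any two agents agree on the value of every set of goods relevant to both.

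We also give a short extremal proof of each of the other four guarantees in their paper. These are $\frac{\sqrt2}{2}$-$\efx$ for restricted additive valuations, $\frac{\sqrt2}{2}$-$\efx$ for $(\infty,1)$-bounded subadditive valuations, and, for $(\infty,1)$-bounded valuations, $\eftx$ and $\efx$ with at most $\lfloor n/2\rfloor-1$ discarded goods.
\end{abstract}

\section{Introduction}

The mathematical study of fair division goes back to Steinhaus \cite{steinhaus}. When goods cannot be divided, envy may be unavoidable, and one asks instead for \emph{envy-freeness up to any good}, or $\efx$ \cite{caragiannis}: nobody should prefer a proper subset of another agent's bundle to her own bundle. Such allocations can fail to exist for monotone valuations \cite{counter}, and their existence for additive valuations is a central open problem.

Two restrictions have led to positive results for any number of agents. Christodoulou \etal\ \cite{cfks} limit the overlap between the agents' interests, and obtain $\efx$ when the goods are the edges of a simple graph on the agents. Akrami \etal\ \cite{ars} study restricted additive valuations, in which all agents who want a good value it equally, and obtain the weaker guarantee $\eftx$. Kaviani, Seddighin, and Shahrezaei \cite{kss} develop the two settings in parallel. Their paper culminates in the following result, its only complete and exact $\efx$ guarantee.

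\begin{maintheorem}[\cite{kss}]
If the valuations are restricted additive and each good is relevant to at most two agents, then a complete $\efx$ allocation exists.
\end{maintheorem}

The proof in \cite{kss} starts from a matching of maximum Nash welfare and applies four updating rules. Its analysis rests on ranks, rankpaths, and virtual values in a weighted envy graph, and on a linear program certifying that these are well defined. Afshinmehr \etal\ \cite{multi} have since proved a broader theorem, for cancelable valuations on multigraphs, by a three-phase algorithm that ends in a case analysis of the envy graph.

We show that the Main Theorem follows from one observation:
\begin{quote}
If every agent can find two disjoint sets of value at least $t$, each inside one class of parallel goods, except for one agent who may find only one, then some agent can be served and removed so that the same remains true.
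\end{quote}
The proof is in Section~\ref{sec:main} and depends only on Section~\ref{sec:basic}. Sections \ref{sec:warm}--\ref{sec:hyper} prove the other four guarantees of \cite{kss}. No earlier result is assumed anywhere.

\section{Basic Concepts}\label{sec:basic}

There is a set $N$ of $n$ agents and a finite set $M$ of goods. Agent $i$ has a monotone valuation $v_i:2^M\to\mathbb R^{\ge0}$ with $v_i(\emptyset)=0$. We write $S+g$ and $S-g$ for $S\cup\{g\}$ and $S\setminus\{g\}$. A good $g$ is \emph{relevant} to $i$ if $v_i(S+g)>v_i(S)$ for some $S$. Let $S[i]$ be the set of goods in $S$ relevant to $i$, so that $v_i(S)=v_i(S[i])$. For $i\ne j$ let $M[i,j]=M[i]\cap M[j]$, and let $M[i,i]$ be the set of goods relevant to $i$ alone.

\begin{definition}
The valuations are \emph{$(p,q)$-bounded} if no good is relevant to more than $p$ agents and $|M[i,j]|\le q$ for all $i\ne j$. They are \emph{restricted additive} if there is an additive function $v$ with $v_i(S)=v(S[i])$ for all $i$ and $S$. They are \emph{subadditive} if $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $i,S,T$.
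\end{definition}

An \textbf{allocation} $X$ partitions $M$ into bundles $X_1,\dots,X_n$ and a \emph{pool} $X_0$ of discarded goods. It is \emph{complete} if $X_0=\emptyset$, and it is an \emph{orientation} if $X_i\subseteq M[i]$ for every agent $i$. Agent $i$ \emph{envies} a set $S$ if $v_i(S)>v_i(X_i)$. For $\beta\ge1$, the allocation is $(1/\beta)$-$\efx$ if
\[
v_i(X_j-g)\le\beta\,v_i(X_i)\qquad\text{for all agents $i,j$ and all $g\in X_j$},
\]
including goods $g$ that are irrelevant to $i$. The case $\beta=1$ is $\efx$. The allocation is $\eftx$ if $v_i(X_j-g-h)\le v_i(X_i)$ for all agents $i,j$ and all distinct $g,h\in X_j$.

\paragraph{Classes and pieces.}
Suppose that $p=2$. The sets $M[i,j]$, including those with $i=j$, are then pairwise disjoint, and we call them \emph{classes}. A \emph{piece} is a subset of a class. It is a \emph{piece of $i$} if it lies in $M[i]$. In particular, $\emptyset$ is a piece of every agent.

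\begin{definition}
$(2,\infty)$-bounded valuations are \emph{symmetric} if $v_i(S)=v_j(S)$ for all $i,j$ and all $S\subseteq M[i,j]$. We write $v(S)$ for this common value of the piece $S$.
\end{definition}

Restricted additive valuations with $p=2$ are symmetric. We remove ties by the usual perturbation, as in \cite{three}.

\begin{lemma}\label{lem:ties}
In all our theorems we may assume that adding a relevant good to a set strictly increases its value. For symmetric valuations we may also assume that different pieces have different values.
\end{lemma}
\begin{proof}
Number the goods $g_1,g_2,\dots$ and add $\varepsilon\sum_{g_r\in S[i]}2^r$ to $v_i(S)$. This preserves relevance, restricted additivity, subadditivity, and symmetry. Different pieces receive different increments, so both assumptions hold for small $\varepsilon>0$. Every violation of one of our fairness notions is a strict inequality $v_i(S)>\beta v_i(T)$ with $\beta\in\{1,\sqrt2\}$. There are finitely many such inequalities, and all of them survive when $\varepsilon$ is small. Hence an allocation that is fair after the perturbation was fair before it.
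\end{proof}

\section{Results Overview}

We prove the following statements.
\begin{itemize}
\item Symmetric $(2,\infty)$-bounded valuations admit a complete $\efx$ allocation (Theorem~\ref{thm:main}). This contains the Main Theorem.
\item Restricted additive valuations, and $(\infty,1)$-bounded subadditive valuations, admit complete $\frac{\sqrt2}{2}$-$\efx$ allocations (Theorems~\ref{thm:ra} and~\ref{thm:hyper}).
\item $(\infty,1)$-bounded valuations admit a complete $\eftx$ allocation, and an $\efx$ allocation with at most $\lfloor n/2\rfloor-1$ discarded goods (Theorem~\ref{thm:warm}).
\end{itemize}

Our main contribution is the proof of Theorem~\ref{thm:main}. The idea of retiring agents one at a time, each after a choice between two bundles, comes from the third and fourth rules of \cite[Section~8]{kss}. There, the remaining agents hold provisional bundles, which must be improved and rotated until somebody is ready to retire. Here they hold nothing. We only count, up to two, the disjoint valuable pieces that each of them could still receive. This count tells us who retires next, and it replaces all the machinery for maintaining a partial allocation.

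The proof of Theorem~\ref{thm:hyper} replaces the real-valued ranks of \cite{kss,farhadi} by two kinds of agents. Every exchange then becomes a Pareto improvement of certain thresholds, so that matchings, rankpaths, and Nash welfare are not needed. For Theorems~\ref{thm:warm} and~\ref{thm:ra} we claim less. Their proofs keep the potential functions and exchanges of \cite{kss}, which build on \cite{ars}, and are shorter because we examine one optimal allocation in place of the run of an algorithm.

Like the theorems of \cite{kss}, ours come with no polynomial bound on the running time.

\section{Further Related Work}

\paragraph{Multigraphs.}
Several papers split each class of parallel goods by the cut-and-choose protocol of Plaut and Roughgarden \cite{pr}; see \cite{ss,trianglefree,multi}. Our removal rule is also a form of cut-and-choose, applied to all the goods relevant to one agent. The algorithm of \cite{multi} runs in polynomial time and needs no symmetry, but it requires cancelable valuations. Thus neither its guarantee nor Theorem~\ref{thm:main} contains the other. An independent result for additive valuations on multigraphs is reported in \cite[Section~1.2.1]{afs}; we have not examined its proof.

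\paragraph{Hypergraphs and approximate $\efx$.}
Kakatelis \etal\ \cite{kakatelis} give simpler algorithms than \cite{kss} for $\eftx$ (in polynomial time) and for $\frac{\sqrt2}{2}$-$\efx$ under $(\infty,1)$-bounded valuations. The second adapts the method of Amanatidis \etal\ \cite{afs}, which applies different envy thresholds to holders of one good and to holders of several. Section~\ref{sec:hyper} uses that idea as well. A recent preprint \cite{hv} announces the ratio $\frac{\sqrt2}{2}$ for all additive valuations, a far broader statement than Theorem~\ref{thm:ra}.

\paragraph{Standard exchanges.}
Passing bundles around a cycle is due to Lipton \etal\ \cite{lipton}. Minimal envied subsets, and cycles that pass through pool goods, are used in the work of Chaudhury \etal\ \cite{charity} on $\efx$ with charity.

\section{A Warmup: Charity and $\eftx$ for $(\infty,1)$-bounded Valuations}\label{sec:warm}

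Let the valuations be $(\infty,1)$-bounded. Call an allocation \emph{tidy} if every envied bundle is a singleton. Tidy allocations are $\efx$, and the empty allocation is tidy. Choose a tidy $X$ that maximizes $\sum_i v_i(X_i)$ and, subject to this, has the smallest pool. Let $T$ be the set of agents whose bundles are envied.

Call a good \emph{safe} if nobody envies it. The goods of an unenvied bundle are safe. So are the pool goods, since an agent who envied one could trade her bundle for it. Because two agents share at most one relevant good,
\begin{equation}\label{eq:safe}
\text{if all goods of $S$ are safe, then no agent other than $i$ envies $S[i]$.}
\end{equation}

\begin{lemma}\label{lem:warm}
If $X_0\ne\emptyset$, then $|X_0|<\min\{|T|,\lfloor n/2\rfloor\}$.
\end{lemma}
\begin{proof}
Let $s\notin T$ and $g\in X_0$. Then $g$ is irrelevant to $s$: otherwise, replacing $X_s$ by $(X_s+g)[s]$ raises the welfare and, by \eqref{eq:safe}, keeps the allocation tidy. Thus pool goods are relevant only to agents in $T$. Some agent envies $X_s+g$, or we could add $g$ to $X_s$. As $g$ is relevant to that agent, she belongs to $T$. In particular, $T\neq\emptyset$.

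For each $j\in T$, choose an agent $f(j)$ who envies $X_j$, and let $U=f(T)\setminus T$. Then $|U|\le\min\{|T|,\lfloor n/2\rfloor\}$. Suppose that $|X_0|\ge|U|$. Choose distinct pool goods $g_s$ for $s\in U$, and let $f(s)\in T$ be an agent who envies $X_s+g_s$. Now $f$ maps $T\cup U$ into itself, so it has a cycle. For each $j$ on the cycle, replace the bundle of $f(j)$ by the singleton $X_j$ if $j\in T$, and by $(X_j+g_j)[f(j)]$ if $j\in U$. Leftover goods go to the pool. All agents on the cycle gain, and the allocation stays tidy by \eqref{eq:safe}. This contradicts the choice of $X$.
\end{proof}

\begin{theorem}\label{thm:warm}
For $n\ge2$ agents with $(\infty,1)$-bounded valuations, there is an $\efx$ allocation that discards at most $\lfloor n/2\rfloor-1$ goods, and there is a complete $\eftx$ allocation.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:warm}, $X$ proves the first claim, and we can give the pool goods to distinct agents of $T$. Each bundle that changes then has two goods, and nobody loses value. The result is therefore $\eftx$.
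\end{proof}

\section{Approximate $\efx$ for Restricted Additive Valuations}\label{sec:ra}

Let the valuations be restricted additive. For an orientation $X$, put $x_i=v(X_i)=v_i(X_i)$, and draw an arc $i\to j$ if $v_i(X_j)>\sqrt2\,x_i$. An arc $i\to j$ implies $x_j>\sqrt2\,x_i$. Hence the graph is acyclic, and every agent can be reached from a \emph{source}, an agent with no incoming arc. Let $\phi(X)$ list the values of the sources in nondecreasing order, padded with $\infty$ to length $n$. Choose $X$ with $\phi(X)$ lexicographically largest and, subject to this, with the largest pool.

\begin{lemma}\label{lem:ra}
$X$ is $\frac{\sqrt2}{2}$-$\efx$. Moreover, if $s$ is a source, then $v_s(X_0)=0$, and $v_k(X_0)\le x_s$ for every agent $k\ne s$ reachable from $s$.
\end{lemma}
\begin{proof}
If $v_i(X_j-g)>\sqrt2\,x_i$, move $g$ to the pool. Every arc into an agent other than $j$ survives, and so does $i\to j$. No source is created and no source changes value, so $\phi$ does not decrease, a contradiction. Thus $X$ is $\frac{\sqrt2}{2}$-$\efx$. In particular, $i\to j$ implies $X_j\subseteq M[i]$.

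If $v_s(X_0)>0$, add $X_0[s]$ to $X_s$. If instead $v_k(X_0)>x_s$, take a path from $s$ to $k$. Give $X_0[k]$ to $k$, give every other agent on the path the bundle of her successor, and return $X_s$ to the pool. In either case we obtain an orientation in which every affected agent had value at least $x_s$ and now has value above $x_s$.

Consider a source of the new orientation with value at most $x_s$. She is unaffected. Any agent who had an arc to her had value below $x_s$ and is unaffected too, so that arc would still exist. She was therefore a source before. Hence the new sources of value at most $x_s$ are among the old ones, with the same values, and do not include $s$. So $\phi$ has increased, a contradiction.
\end{proof}

\begin{theorem}\label{thm:ra}
Restricted additive valuations admit a complete $\frac{\sqrt2}{2}$-$\efx$ allocation.
\end{theorem}
\begin{proof}
Add the pool to the bundle of an agent $z$ with the smallest $x_z$. By Lemma~\ref{lem:ra}, we need only check the comparisons with $X_z\cup X_0$. A source $k$ values this set at most $x_z\le x_k$. Any other agent $k$ is reachable from a source $s$, and values it at most $x_z+x_s\le2x_s<\sqrt2\,x_k$.
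\end{proof}

\section{Approximate $\efx$ for $(\infty,1)$-bounded Subadditive Valuations}\label{sec:hyper}

Let the valuations be $(\infty,1)$-bounded and subadditive. Given thresholds $t_1,\dots,t_n$, call a good $g$ \emph{small} if $v_k(\{g\})\le t_k$ for every agent $k$. A \emph{state} is an orientation $X$ together with thresholds such that each agent $i$ is of one of two kinds:
\begin{enumerate}
\item[(i)] $X_i$ is a singleton and $t_i=v_i(X_i)$;
\item[(ii)] all goods of $X_i$ are small and $t_i=\sqrt2\,v_i(X_i)$.
\end{enumerate}
There are finitely many states, and the empty allocation with zero thresholds is one of them. Choose a state that maximizes $\sum_i t_i$. Note that small goods stay small when thresholds rise. Call a set $S$ \emph{cheap} if $v_k(S)\le t_k/\sqrt2$ for every agent $k$.

\begin{lemma}\label{lem:hyper}
The pool is cheap, and so is the bundle of some agent $z$. No pool good is relevant to an agent of kind (ii).
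\end{lemma}
\begin{proof}
If $S$ is not cheap, some agent can raise her threshold by trading her bundle for a subset of $S$. Indeed, if some $g\in S$ is not small, an agent $k$ with $v_k(\{g\})>t_k$ takes $\{g\}$ and is then of kind (i). Otherwise, an agent $k$ with $\sqrt2\,v_k(S)>t_k$ takes $S[k]$ and is then of kind (ii).

It follows that the pool is cheap. If no bundle is cheap, choose for each $j$ an agent $f(j)$ who can make such a trade with $S=X_j$. The map $f:N\to N$ has a cycle, possibly of length one. Making the trades of this cycle simultaneously, with leftover goods going to the pool, gives a better state. This is a contradiction.

Finally, the pool goods are small because the pool is cheap. An agent of kind (ii) could thus raise her threshold by adding any relevant pool good to her bundle.
\end{proof}

\begin{theorem}\label{thm:hyper}
$(\infty,1)$-bounded subadditive valuations admit a complete $\frac{\sqrt2}{2}$-$\efx$ allocation.
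\end{theorem}
\begin{proof}
Add the pool to $X_z$, and fix an agent $k$. If $k$ is of kind (i), subadditivity gives $v_k(X_z\cup X_0)\le2t_k/\sqrt2=\sqrt2\,v_k(X_k)$. If $k$ is of kind (ii), then $v_k(X_z\cup X_0)=v_k(X_z)\le t_k/\sqrt2=v_k(X_k)$. For $j\notin\{z,k\}$, either $X_j$ is a singleton, or it consists of small goods of which at most one is relevant to $k$. In the latter case $v_k(X_j)\le t_k\le\sqrt2\,v_k(X_k)$.
\end{proof}

\section{Exact $\efx$ for Symmetric Valuations with $p=2$}\label{sec:main}

Let the valuations be $(2,\infty)$-bounded and symmetric. By Lemma~\ref{lem:ties}, different pieces have different values. We shall delete agents and goods. Each remaining good keeps its original class, and $N$ and $M$ denote the remaining agents and goods.

Given $t\ge0$, call a piece \emph{heavy} if its value is at least $t$. Our only invariant is the following.
\begin{quote}
\textbf{Property $H(t)$.} Every agent has a heavy piece, and all agents but at most one have two disjoint heavy pieces.
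\end{quote}
Property $H(0)$ always holds, because we may take all the pieces to be empty.

\subsection*{The Removal Rule}

Let $n\ge2$, and let $t$ be the largest number for which $H(t)$ holds. It exists because there are finitely many pieces. By maximality, some piece $Q$ has value exactly $t$, and it is the only such piece.

If some agent lacks two disjoint heavy pieces, let $i$ be that agent. Otherwise, by the maximality of $t$, some agent lacks two disjoint pieces of value greater than $t$; let $i$ be such an agent. In both cases:
\begin{quote}
agent $i$ has a heavy piece, but no two disjoint pieces of value greater than $t$, and every other agent has two disjoint heavy pieces.
\end{quote}
Let $A$ be an inclusion-minimal piece of $i$ with $v(A)>t$, chosen disjoint from $Q$ if possible. If $i$ has no piece of value greater than $t$, let $A=\emptyset$. Put $B=M[i]\setminus A$. Agent $i$ takes whichever of $A$ and $B$ she prefers as her bundle $X_i$, and leaves.

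\begin{lemma}\label{lem:cut}
We have $v_i(X_i)\ge t$ and $v_i(X_i)\ge v_i(M\setminus X_i)$. Every piece properly contained in $X_i$ has value at most $t$.
\end{lemma}
\begin{proof}
Either $v(A)>t$, or $B=M[i]$ contains a heavy piece. Thus $v_i(X_i)\ge t$. The remaining goods relevant to $i$ form the set that she declined, which gives the second inequality. A proper subset of $A$ has value at most $t$ by minimality. A piece in $B$ of value greater than $t$ would force $v(A)>t$, and then $i$ would have two disjoint pieces of value greater than $t$.
\end{proof}

\begin{lemma}\label{lem:keep}
Property $H(t)$ still holds after $i$ and $X_i$ are deleted.
\end{lemma}
\begin{proof}
We may assume that $t>0$, so heavy pieces are nonempty. For each agent $j\ne i$, select two disjoint heavy pieces of $j$. We can arrange that neither meets both $A$ and $B$. Indeed, suppose that one of them does. It then lies in the class of $A$, so $A$ is a heavy piece of $j$.
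\begin{itemize}
\item If the other selected piece lies in a different class, replace the first by $A$.
\item If both lie in the class of $A$, they are also disjoint heavy pieces of $i$. So one of them is $Q$, and the other has value greater than $t$ and avoids $Q$. Hence $A$ was chosen disjoint from $Q$, and we select $A$ and $Q$ instead.
\end{itemize}
A selected piece that meets $X_i$ lies in $M[i]=A\cup B$, and is therefore contained in $X_i$.

Suppose that two of the $2(n-1)$ selections are contained in $X_i$. They are disjoint: for one agent this holds by choice, and for two agents a common good would be relevant to both of them and to $i$. Each is thus a proper subset of $X_i$, and has value exactly $t$ by Lemma~\ref{lem:cut}. So both equal $Q$, which is impossible for disjoint nonempty sets. Hence at most one selection meets $X_i$, and all the others survive.
\end{proof}

\subsection*{The Induction}

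\begin{theorem}\label{thm:main}
Symmetric $(2,\infty)$-bounded valuations admit a complete $\efx$ allocation. In particular, so do restricted additive valuations in which each good is relevant to at most two agents.
\end{theorem}
\begin{proof}
Since $H(0)$ holds, it suffices to prove the following by induction on $n$: if $H(t)$ holds, there is a complete $\efx$ allocation in which every agent has value at least $t$.

If $n=1$, give all goods to the only agent. If $n\ge2$, raise $t$ as far as possible and apply the removal rule. By Lemma~\ref{lem:keep} and induction, $M\setminus X_i$ has a complete $\efx$ allocation to the other agents in which each has value at least $t$. By Lemma~\ref{lem:cut}, agent $i$ has value at least $t$ and envies nobody. Finally, let $j\ne i$ and $g\in X_i$. The set $(X_i-g)[j]$ lies in $M[i,j]$, so it is a piece properly contained in $X_i$. Lemma~\ref{lem:cut} gives $v_j(X_i-g)\le t\le v_j(X_j)$.
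\end{proof}

\end{document}
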